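\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Kleinian Schottky groups, trees of frequencies,\\ and Fourier decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Naud and Pan proved that oscillatory integrals against a Patterson-Sullivan measure of a Zariski dense Schottky subgroup of $\mathrm{PSL}_2(\C)$ decay polynomially. We give a short elementary proof of their theorem, valid whatever the dimension of the limit set. It uses no sum-product estimate, inverse theorem, spectral gap or random walk. The main observation is that the set of frequencies where a suitable Fourier transform is large contains no tall binary tree, and is therefore very small.
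\end{abstract}

\section{Introduction and main result}

\subsection{Fourier decay on limit sets}
A finite measure $\mu$ on $\R^d$ has \emph{polynomial Fourier decay} if
$$\widehat\mu(\xi):=\int e^{-i\langle \xi,x\rangle}\dd\mu(x)=O(|\xi|^{-\epsilon})$$
for some $\epsilon>0$. Bourgain and Dyatlov \cite{BD} established this for Patterson-Sullivan measures of convex co-compact Fuchsian groups, by means of the discretized sum-product theorem. Li, Naud and Pan \cite{LNP} treated Schottky groups in $\mathrm{PSL}_2(\C)$. They combine a complex sum-product estimate with the regularity of stationary measures, and to that end construct a random walk for which $\mu$ is stationary.

A shorter route, which works in every dimension, was found by Khalil \cite{Kh2} and by Baker, Khalil and Sahlsten \cite{BKS}. It rests on the $L^2$-flattening theorem of \cite{Kh1}, whose proof uses the asymmetric Balog-Szemer\'edi-Gowers lemma and Hochman's inverse theorem for entropy. For planar self-conformal measures there is also an approach through spectral gaps and renewal theory \cite{ARW}. Recently, Lequen and Sahlsten \cite{LS} gave an elementary proof, with an explicit exponent, for Fuchsian Schottky groups whose limit set has dimension greater than $1/2$. The purpose of this note is to prove the whole theorem of \cite{LNP} by elementary means.

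\subsection{Main result}
Identify $\R^2$ with $\C$. Let $r\geq2$, and let $D_1,\ldots,D_{2r}\subset\C$ be bounded open topological discs, not necessarily round, with disjoint closures. Suppose that $\gamma_1,\ldots,\gamma_r\in\mathrm{PSL}_2(\C)$ satisfy
$$\gamma_j(\widehat\C\setminus\overline{D_{j+r}})=D_j .$$
They generate a \emph{Schottky group} $\Gamma$. We write $\Lambda$ for its limit set and $\delta\in(0,2]$ for its critical exponent. Zariski density refers to $\mathrm{PSL}_2(\C)$ as a real algebraic group.

\begin{thm}[{\cite[Theorem 1.1]{LNP}}]\label{main}
Let $\Gamma$ be a Zariski dense Schottky group and $\mu$ a Patterson-Sullivan measure on $\Lambda$. There is $\epsilon>0$, depending only on $\mu$, with the following property. Let $\mathcal U$ be a neighborhood of $\Lambda$, and let $g\in C^1(\mathcal U,\C)$ and $\varphi\in C^2(\mathcal U,\R)$ satisfy
$$\|g\|_{C^1}+\|\varphi\|_{C^2}\leq M',\qquad M:=\inf_{\Lambda}|\nabla\varphi|>0 .$$
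Then for all real $t$ with $|t|\geq 1$,
\begin{equation}\label{decay}
\left|\int_\Lambda e^{it\varphi}g\dd\mu\right|\leq C|t|^{-\epsilon},
\end{equation}
where $C=C(M,M',\mathcal U,\mu)$. Moreover, in the range $M\geq|t|^{-1/10}$ the constant $C$ can be chosen independently of $M$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item Taking $g=1$ and $\varphi$ linear gives polynomial Fourier decay for $\mu$. The last sentence of the theorem is the corresponding assertion of \cite{LNP}, with the explicit value $\alpha=1/10$.
\item Our exponent is computed from $\delta$ and the constant $c$ of Lemma \ref{lem:spread}. Since \eqref{decay} involves $\Gamma$ only through $\mu$, one choice of Schottky data serves for all groups having this measure. We do not recover the finer remark of \cite{LNP} that $\epsilon$ depends only on $\delta$ and a regularity exponent.
\end{enumerate}
\end{rem}

\subsection{About the proof of Theorem \ref{main}}
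After the preliminaries of \S\ref{sec:prelim}, we bound the integral in \S\ref{sec:osc} by an average of Fourier coefficients of small pieces of $\mu$. Such coefficients are large only on a sparse set of frequencies (Proposition \ref{prop:sparse}), and an identity for M\"obius maps shows that the frequencies in our average are too spread out to stay in that set. This scheme goes back to Kaufman \cite{Ka} and is the one followed in \cite{Kh2,BKS}. The stopping-time partitions, and the use of the poles $\gamma^{-1}(\infty)$ to separate derivatives, come from \cite{BD,LNP}.

Proposition \ref{prop:sparse} is a version of the flattening theorem of \cite{Kh1}; see \cite{Ka,Ts,RS} for earlier results on the line. The contribution of this note is its direct proof in \S\ref{sec:sparse}, which consists of two lemmas. The first says that when two distant clusters of frequencies are joined, the $L^2$ norm of a trigonometric sum beats the triangle inequality by a fixed factor. This is a cancellation in the manner of Dolgopyat \cite{Do}, and is close to the inductive step in the fractal uncertainty principles of Dyatlov-Jin \cite{DJ} and Backus-Leng-Tao \cite{BLT}. Here we take a supremum over all bounded coefficients, so that derivatives are controlled by the same quantity and no auxiliary norm is needed. The second lemma says that a set in which this joining cannot be iterated many times is small. It is a recursion of the kind familiar from the Sauer-Shelah lemma, and plays the part of the Erd\H os-Kahane count. The two are linked by testing large Fourier coefficients against a trigonometric sum, as in Chang's work \cite{Ch} on large spectra.

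\section{Preliminary estimates on Schottky groups}\label{sec:prelim}

We write $A\ll B$ or $A=O(B)$ if $|A|\leq CB$, and $A\approx B$ if $A\ll B\ll A$. In this section the constants depend only on $\mu$ and the Schottky data. We put
$$e_\xi(z):=e^{i\Re(\xi z)},\qquad \nu(e_\xi):=\int e_\xi\dd\nu\qquad(\xi,z\in\C).$$

We take for granted only the following classical facts \cite{Ma,Su}. The set $\Lambda$ is compact, perfect and $\Gamma$-invariant, is contained in $\bigcup_jD_j$, and meets every $D_j$. The measure $\mu$ is finite, has support $\Lambda$, and after multiplication by a smooth positive function on $\C$ it satisfies
\begin{equation}\label{conformal}
\int f\dd\mu=\int f(\gamma z)\,|\gamma'(z)|^\delta\dd\mu(z)\qquad(\gamma\in\Gamma,\ f\text{ bounded Borel}).
\end{equation}
For the usual base point $(0,1)\in\mathbb H^3$ that function is $(1+|z|^2)^\delta$. It can be absorbed in $g$, so we assume \eqref{conformal} from now on.

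\subsection{Distortion estimates}
For a letter $j\in\{1,\ldots,2r\}$ let $\bar j=j+r \bmod 2r$, and set $\gamma_{\bar j}=\gamma_j^{-1}$. A \emph{word} is a nonempty string $\ba=a_1\ldots a_n$ with $a_{i+1}\neq\bar a_i$ for all $i$. Put
$$\gamma_\ba=\gamma_{a_1}\cdots\gamma_{a_n},\qquad \bar\ba=\bar a_n\ldots\bar a_1,\qquad X_\ba=\Lambda\setminus D_{\bar a_n},\qquad \Lambda_\ba=\gamma_\ba(X_\ba).$$
Thus $\Lambda_j=\Lambda\cap D_j$, and the \emph{cylinder} $\Lambda_\ba$ is the disjoint union of its children $\Lambda_{\ba j}=\gamma_\ba(\Lambda_j)$, $j\neq\bar a_n$. Two cylinders meet only if one word is a prefix of the other. Let $\mu_\ba$ be the restriction of $\mu$ to $\Lambda_\ba$, normalized to have mass $1$.

By ping-pong, the pole $y_\ba:=\gamma_\ba^{-1}(\infty)$ lies in $D_{\bar a_n}$. Let $\rho_\ba$ be the inverse square of the lower left entry of a matrix in $\mathrm{SL}_2(\C)$ representing $\gamma_\ba$, and let $\ell_\ba=|\rho_\ba|$. Then $\ell_{\bar\ba}=\ell_\ba$, and
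\begin{equation}\label{mobius}
\gamma_\ba z=\gamma_\ba(\infty)-\frac{\rho_\ba}{z-y_\ba},\qquad
\gamma_\ba'(z)=\frac{\rho_\ba}{(z-y_\ba)^2},\qquad
\gamma_\ba w-\gamma_\ba z=\frac{\rho_\ba(w-z)}{(z-y_\ba)(w-y_\ba)}.
\end{equation}
The discs are bounded and at positive distance from one another. Hence, for $z,w\in X_\ba$,
\begin{equation}\label{distortion}
|z-y_\ba|\approx1,\qquad|\gamma_\ba'(z)|\approx\ell_\ba,\qquad|\gamma_\ba w-\gamma_\ba z|\approx\ell_\ba|w-z|.
\end{equation}
By \eqref{conformal}, the cylinder $\Lambda_\ba$ and each of its children have measure $\approx\ell_\ba^\delta$. Since there are at least two children, there is a fixed $q<1$ such that
\begin{equation}\label{children}
\mu(\Lambda_\ba)\approx\ell_\ba^\delta,\qquad\ell_{\ba j}\approx\ell_\ba,\qquad\mu(\Lambda_{\ba j})\leq q\,\mu(\Lambda_\ba).
\end{equation}
In particular $\ell_\ba\to0$ as the length of $\ba$ tends to infinity.

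\subsection{Partitions}
For $0<\tau\leq1$, let $Z(\tau)$ be the set of words $\ba$ such that $\ell_\ba\leq\tau$, while $\ell_\bc>\tau$ for every proper prefix $\bc$ of $\ba$. The corresponding cylinders form a finite partition of $\Lambda$, which gets finer as $\tau$ decreases. By \eqref{distortion} and \eqref{children}, for $\ba\in Z(\tau)$,
\begin{equation}\label{partition}
\ell_\ba\approx\tau,\qquad\diam\Lambda_\ba\ll\tau,\qquad\mu(\Lambda_\ba)\approx\tau^\delta,\qquad\#Z(\tau)\approx\tau^{-\delta}.
\end{equation}

\begin{lem}\label{lem:count}
Let $y\in\C$ and $s>0$. Then $\mu(B(y,s))\ll s^\delta$. If moreover $0<\tau\leq\min(s,1)$, then
$$\#\{\ba\in Z(\tau)\ |\ |y_\ba-y|\leq s\}\ll(s/\tau)^\delta .$$
\end{lem}
\begin{proof}
For the first bound we may assume $s\leq1$. Two distinct cylinders of $Z(s)$ lie either in different discs $D_j$, or in different children of some $\Lambda_\bc$ with $\ell_\bc>s$. By \eqref{distortion} their distance is $\gg s$. So $B(y,s)$ meets $O(1)$ of them, and \eqref{partition} gives the bound.

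For each word $\ba$ counted in the second bound, $\Lambda_{\bar\ba}$ has measure $\approx\tau^\delta$. By \eqref{mobius} it lies within $O(\tau)$ of $\gamma_{\bar\ba}(\infty)=y_\ba$, hence in $B(y,Cs)$. A point belongs to $O(1)$ of these cylinders, because those containing it are nested, and their measures decrease geometrically by \eqref{children}. Now apply the first bound to $B(y,Cs)$.
\end{proof}

\subsection{The use of Zariski density}
\begin{lem}\label{lem:spread}
There is $c\in(0,1)$ such that for all $|\xi|\geq1$ and all $\ba\in Z(1/|\xi|)$,
$$\diam\Lambda_\ba\leq\frac1{c|\xi|},\qquad|\mu_\ba(e_\xi)|\leq1-c .$$
\end{lem}
\begin{proof}
We first check that no cylinder lies in a circle of $\widehat\C$. Suppose that $\Lambda_\bb$ does. Let $j$ be the last letter of $\bb$, and pick $k\notin\{j,\bar j\}$. Then $X_j=\gamma_\bb^{-1}\Lambda_\bb$ and $X_k=\gamma_{\bb k}^{-1}\Lambda_{\bb k}$ each lie in a circle. Both contain the infinite set $\Lambda_j$, so the two circles coincide, and this circle contains $X_j\cup X_k=\Lambda$. It is therefore $\Gamma$-invariant. Thus $\Gamma$ lies in a conjugate of $\mathrm{PGL}_2(\R)$, contrary to Zariski density.

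The diameter bound follows from \eqref{partition}. Let $j$ be the last letter of $\ba$. By \eqref{conformal} and \eqref{mobius}, $|\mu_\ba(e_\xi)|=F_j(\xi\rho_\ba,y_\ba)$, where
$$F_j(\zeta,y):=\left|\int_{X_j}e^{-i\Re\frac{\zeta}{z-y}}\,\frac{\mathrm d\mu(z)}{|z-y|^{2\delta}}\right|\bigg/\int_{X_j}\frac{\mathrm d\mu(z)}{|z-y|^{2\delta}}\ \leq 1 .$$
Since $|\xi\rho_\ba|\approx1$, the pair $(\xi\rho_\ba,y_\ba)$ stays in a fixed compact subset of $(\C\setminus\{0\})\times\overline{D_{\bar j}}$, on which $F_j$ is continuous. So it suffices to show that $F_j$ never equals $1$ there. If $F_j(\zeta,y)=1$, the exponential is constant on $X_j$. Then $\Re\frac\zeta{z-y}$ is locally constant on $X_j$, hence constant on some cylinder. That cylinder lies in a circle, which we have excluded.
\end{proof}

\section{Sparse spectrum and decay of oscillatory integrals}\label{sec:osc}

We now prove Theorem \ref{main}, assuming the following proposition. Its proof is given in \S\ref{sec:sparse}.

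\begin{defi}
Let $0<c<1$ and $L>0$. A compactly supported probability measure $\nu$ on $\C$ is \emph{$(c,L)$-spread} if for every $|\xi|\geq L$ its support has a finite Borel partition whose cells $P$ satisfy
$$\diam P\leq\frac1{c|\xi|},\qquad\left|\int_Pe_\xi\dd\nu\right|\leq(1-c)\,\nu(P).$$
\end{defi}

\begin{prop}\label{prop:sparse}
Given $c\in(0,1)$ and $\kappa>0$, there exist $C,p\geq1$ with the following property. If $\nu$ is $(c,L)$-spread, $R\geq1$ and $0<\lambda<1$, then
$$\{\xi\in\C\ |\ |\xi|\leq RL,\ |\nu(e_\xi)|>\lambda\}$$
can be covered by at most $CR^\kappa\lambda^{-p}$ sets of diameter at most $2L$.
\end{prop}

If $|\xi|\geq1/\tau$, then $Z(1/|\xi|)$ refines $Z(\tau)$. So Lemma \ref{lem:spread} shows that
\begin{equation}\label{spread}
\mu_\bb\text{ is }(c,1/\tau)\text{-spread for every }\bb\in Z(\tau).
\end{equation}

\subsection{Linearizing the oscillatory integral}
In this section the implied constants may also depend on $M'$ and $\mathcal U$, but not on $M$ or $t$. It is enough to treat the range $M\geq|t|^{-1/10}$, since for $|t|<M^{-10}$ the trivial bound gives \eqref{decay} with a constant depending on $M$. Changing the sign of $\varphi$ if necessary, and using the trivial bound for bounded $t$, we assume that $t$ is positive and large. Set
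$$h=t^{-1/5},\qquad\tau=h^2,\qquad Z=Z(\tau),\qquad\text{so that}\quad M\geq h^{1/2}.$$
For large $t$, the convex hull of $\Lambda_\ba$ lies in $\mathcal U$ for every $\ba\in Z$. We use the following notation.
\begin{itemize}
\item For $z\in\Lambda$, $\bb(z)$ is the word of $Z$ whose cylinder contains $z$.
\item For $\ba\in Z$, we write $\ba\to z$ if $z\in X_\ba$.
\item For $\ba\in Z$, $v_\ba$ is the value of $\partial_x\varphi-i\partial_y\varphi$ at some chosen point of $\Lambda_\ba$.
\item For $\ba\to z$, we put $\xi_\ba(z):=t\,v_\ba\,\gamma_\ba'(z)$.
\end{itemize}
Since $h^{1/2}\leq|v_\ba|\ll1$ and $t\tau=h^{-3}$, we have
\begin{equation}\label{size}
h^{-5/2}\ll|\xi_\ba(z)|\ll h^{-3}.
\end{equation}

\begin{lem}\label{lem:linear}
We have
$$\left|\int e^{it\varphi}g\dd\mu\right|\ll h+\tau^\delta\int\sum_{\ba\to z}\big|\mu_{\bb(z)}(e_{\xi_\ba(z)})\big|\dd\mu(z).$$
\end{lem}
\begin{proof}
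Each $X_\ba$ is a union of cylinders of $Z$. By \eqref{conformal}, the integral on the left equals $\sum\mu(\Lambda_\bb)I_{\ba,\bb}$, where the sum runs over $\ba,\bb\in Z$ with $\Lambda_\bb\subset X_\ba$, and
$$I_{\ba,\bb}:=\int e^{it\varphi(\gamma_\ba w)}\,g(\gamma_\ba w)\,|\gamma_\ba'(w)|^\delta\dd\mu_\bb(w).$$
Let $z,w\in\Lambda_\bb$, so that $|w-z|\ll\tau$. By \eqref{mobius} and \eqref{distortion},
$$\gamma_\ba w-\gamma_\ba z=\gamma_\ba'(z)(w-z)+O(\tau^3)=O(\tau^2).$$
On the segment from $\gamma_\ba z$ to $\gamma_\ba w$ we have $\partial_x\varphi-i\partial_y\varphi=v_\ba+O(\tau)$. As $t\tau^3=h$, it follows that
$$t\varphi(\gamma_\ba w)=t\varphi(\gamma_\ba z)+\Re\big(\xi_\ba(z)(w-z)\big)+O(h).$$
The amplitude $g(\gamma_\ba w)|\gamma_\ba'(w)|^\delta$ is $O(\tau^\delta)$, and differs from its value at $z$ by $O(\tau^{\delta+1})$. Therefore, for every $z\in\Lambda_\bb$,
$$|I_{\ba,\bb}|\ll\tau^\delta\big(|\mu_\bb(e_{\xi_\ba(z)})|+h\big).$$
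Integrate this over $z\in\Lambda_\bb$, sum over $\ba$ and $\bb$, and use $\#Z\ll\tau^{-\delta}$.
\end{proof}

\subsection{Non-concentration of the frequencies}
\begin{lem}\label{lem:pairs}
Let $Q(z)$ be the number of pairs $(\ba,\ba')\in Z^2$ such that $\ba\to z$, $\ba'\to z$ and $|\xi_\ba(z)-\xi_{\ba'}(z)|\leq2/\tau$. Then
$$\int Q\dd\mu\ll\tau^{-2\delta}h^{\delta/4}.$$
\end{lem}
\begin{proof}
By Lemma \ref{lem:count}, only $O(\tau^{-2\delta}h^{\delta/4})$ pairs satisfy $|y_\ba-y_{\ba'}|\leq h^{1/4}$. Fix any other pair, and let $S$ be the set of $z$ for which it is counted in $Q(z)$. It suffices to show that $\mu(S)\ll h^{\delta/4}$.

By \eqref{mobius}, there is a constant $\beta\neq0$ such that
$$\frac{\xi_\ba(z)}{\xi_{\ba'}(z)}=f(z)^2,\qquad f(z):=\beta\,\frac{z-y_{\ba'}}{z-y_\ba}.$$
On $S$ we have $|f^2-1|\ll h^{1/2}$, by \eqref{size}. One of $|f+1|$ and $|f-1|$ is at least $1$, so $S=S_+\cup S_-$ with $f=\pm1+O(h^{1/2})$ on $S_\pm$. If $z,w$ lie in the same one of these two sets, then
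$$h^{1/2}\gg\left|\frac{f(z)}{f(w)}-1\right|=\frac{|z-w|\,|y_\ba-y_{\ba'}|}{|z-y_\ba|\,|w-y_{\ba'}|}\gg|z-w|\,h^{1/4}.$$
Hence $\diam S_\pm\ll h^{1/4}$, and Lemma \ref{lem:count} gives $\mu(S)\ll h^{\delta/4}$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Let $p$ be given by Proposition \ref{prop:sparse}, for the constant $c$ of Lemma \ref{lem:spread} and $\kappa=\delta/16$. Put $\lambda=h^{\delta/(16p)}$. For $z\in\Lambda$, let $n(z)$ be the number of words $\ba\to z$ with
$$|\mu_{\bb(z)}(e_{\xi_\ba(z)})|>\lambda .$$
By \eqref{spread} and \eqref{size}, the proposition applies to $\mu_{\bb(z)}$ with $L=1/\tau$ and $R\approx1/h$. It places the frequencies of these $n(z)$ words in $O(h^{-\delta/8})$ sets of diameter at most $2/\tau$. Two words whose frequencies lie in the same set are counted by $Q(z)$, so the Cauchy-Schwarz inequality gives
$$n(z)^2\ll h^{-\delta/8}Q(z).$$
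Lemmas \ref{lem:linear} and \ref{lem:pairs} now yield
$$\left|\int e^{it\varphi}g\dd\mu\right|\ll h+\lambda+\tau^\delta\int n\dd\mu
\ll h+\lambda+\tau^\delta h^{-\delta/16}\Big(\int Q\dd\mu\Big)^{1/2}\ll h+\lambda+h^{\delta/16}.$$
The right side is $O(\lambda)$, which is \eqref{decay} with $\epsilon=\delta/(80p)$. \qed

\section{Proving that the large spectrum is sparse}\label{sec:sparse}

It remains to prove Proposition \ref{prop:sparse}. The group plays no role here. After a dilation we may assume that $\nu$ is $(c,1)$-spread. Write $\|\cdot\|$ for the norm of $L^2(\nu)$, and set
$$K=32/c^2,\qquad\theta=1-c/8 .$$
For a finite set $T\subset\C$, define
$$N(T):=\sup\Big\{\Big\|\sum_{\xi\in T}u_\xi e_\xi\Big\|\ \Big|\ u_\xi\in\C,\ |u_\xi|\leq1\Big\}.$$
Choosing the $u_\xi$ so that $u_\xi\,\nu(e_\xi)=|\nu(e_\xi)|$ and integrating, we get
\begin{equation}\label{dual}
\sum_{\xi\in T}|\nu(e_\xi)|\leq N(T).
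\end{equation}

\subsection{Cancellation between two clusters}
Call two finite sets $T_0,T_1\subset\C$ \emph{distant} if there are $\xi_0\in T_0$ and $\xi_1\in T_1$ such that
$$|\xi_1-\xi_0|\geq1,\qquad\diam T_j\leq|\xi_1-\xi_0|/K\quad(j=0,1).$$
Distant sets are disjoint, since $K>2$.

\begin{lem}\label{lem:two}
If $T_0$ and $T_1$ are distant, then $N(T_0\cup T_1)\leq2\theta\max\{N(T_0),N(T_1)\}$.
\end{lem}
\begin{proof}
Let $A$ be the maximum on the right, and let $\omega=\xi_1-\xi_0$. Given coefficients $|u_\xi|\leq1$, put
$$G_j=\sum_{\xi\in T_j}u_\xi\,e_{\xi-\xi_j}.$$
Then $\|G_j\|\leq A$, and we must bound $\|G_0+e_\omega G_1\|$. Take the partition attached to the frequency $\omega$ and choose a point $z_P$ in each cell $P$. Let $\widetilde G_j$ be the function equal to $G_j(z_P)$ on $P$.

We first show that $\widetilde G_j$ is close to $G_j$. For $z\in P$ put $\Delta(z)=z_P-z$, so that $|\Delta|\leq1/(c|\omega|)$. Expanding $e_\zeta(\Delta)=e^{i\zeta\Delta/2}e^{i\bar\zeta\bar\Delta/2}$ in power series, with $\zeta=\xi-\xi_j$, gives
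$$\widetilde G_j-G_j=\sum_{\substack{k,l\geq0\\k+l\geq1}}\frac{(i\Delta/2)^k\,(i\bar\Delta/2)^l}{k!\,l!}
\sum_{\xi\in T_j}u_\xi\,(\xi-\xi_j)^k\,(\bar\xi-\bar\xi_j)^l\,e_{\xi-\xi_j}.$$
The coefficients of the inner sum have modulus at most $(|\omega|/K)^{k+l}$. By the definition of $N(T_j)$, that sum has norm at most $(|\omega|/K)^{k+l}A$. Hence
\begin{equation}\label{freeze}
\|\widetilde G_j-G_j\|\leq\big(e^{1/(cK)}-1\big)A\leq\frac c{16}A .
\end{equation}

Next, for any cell $P$ and any constants $g_0,g_1\in\C$,
\begin{align*}
\int_P|g_0+e_\omega g_1|^2\dd\nu&\leq\big(|g_0|^2+|g_1|^2+2(1-c)|g_0||g_1|\big)\,\nu(P)\\
&\leq(2-c)\big(|g_0|^2+|g_1|^2\big)\,\nu(P).
\end{align*}
Sum over the cells with $g_j=G_j(z_P)$. Since $\|\widetilde G_j\|\leq(1+c/16)A$ and $\sqrt{4-2c}\leq2-c/2$, we obtain
$$\|\widetilde G_0+e_\omega\widetilde G_1\|\leq\Big(2-\frac c2\Big)\Big(1+\frac c{16}\Big)A\leq\Big(2-\frac{3c}8\Big)A .$$
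Together with \eqref{freeze}, this gives $\|G_0+e_\omega G_1\|\leq(2-c/4)A=2\theta A$.
\end{proof}

\subsection{Sets without tall trees}
A \emph{tree of height $0$} is a set consisting of one point. A \emph{tree of height $m\geq1$} is the union of two distant trees of height $m-1$. By induction and Lemma \ref{lem:two}, a tree $T$ of height $m$ satisfies
\begin{equation}\label{tree}
\#T=2^m,\qquad N(T)\leq(2\theta)^m .
\end{equation}
Fix an integer $J=J(K)$ such that every planar set of diameter at most $d$ is a union of $J$ sets of diameter at most $d/(4K)$.

\begin{lem}\label{lem:tree}
Let $0<s\leq1$, and let $m,n\geq0$ be integers. If $E\subset\C$ has diameter at most $2^{n+1}$ and contains no tree of height $m$, then $E$ can be covered by at most $(1+Js)^ns^{-m}$ sets of diameter at most $2$.
\end{lem}
\begin{proof}
We use induction on $n$. If $n=0$ one set suffices, and if $m=0$ then $E$ is empty. Suppose $m,n\geq1$, and split $E$ into $J$ pieces of diameter at most $2^{n-1}/K$. Call a piece \emph{rich} if it contains a tree of height $m-1$. In each rich piece choose such a tree, and a point of that tree.

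Any two of the chosen points are less than $2^{n-1}$ apart. Otherwise their trees would be distant, and would form a tree of height $m$ in $E$. So the union of the rich pieces has diameter at most $2^{n-1}(1+2/K)\leq2^n$. Apply the induction hypothesis to this union with height $m$, and to each remaining piece with height $m-1$. The number of sets used is at most
\[(1+Js)^{n-1}\big(s^{-m}+Js^{-(m-1)}\big)=(1+Js)^ns^{-m}.\qedhere\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:sparse}}
Choose $p\geq1$ so large that $s:=\theta^p$ satisfies $1+Js\leq2^\kappa$. Let $n$ and $m$ be the least nonnegative integers with $2^n\geq R$ and $\theta^m\leq\lambda$. The set
$$E=\{\xi\in\C\ |\ |\xi|\leq R,\ |\nu(e_\xi)|>\lambda\}$$
has diameter at most $2^{n+1}$. It contains no tree $T$ of height $m$, for \eqref{dual} and \eqref{tree} would then give
$$2^m\lambda<N(T)\leq(2\theta)^m\leq2^m\lambda .$$
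By Lemma \ref{lem:tree}, $E$ is covered by at most
$$2^{\kappa n}\theta^{-pm}\leq(2R)^\kappa(\theta\lambda)^{-p}$$
sets of diameter at most $2$. This proves the proposition with $C=2^\kappa\theta^{-p}$, and completes the proof of Theorem \ref{main}. \qed

\end{document}
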